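\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\Bj}{F_2^{Bj}}

\begin{document}

\centerline{\bf A REGGE-DUAL MODEL WITH EXACT LOCAL}
\centerline{\bf PARTON-HADRON DUALITY}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A sum of direct-channel poles on complex Regge trajectories is constructed for which parton-hadron duality holds exactly, in each resonance region and at every $Q^2$. The resonances have finite widths and overlap. Their form factors are fixed by the scaling curve and are proved to be real. With a background of exotic trajectories the model tends pointwise to the scaling curve in both the Bjorken and the Regge limits. We also prove that a positive pole sum on finitely many complex trajectories cannot be dual to a $(1-x)^3$ scaling curve, whatever its form factors.
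\end{abstract}

\section{Introduction}

Below $W\simeq2$ GeV the proton structure function (SF) $F_2$ shows three prominent peaks. Bloom and Gilman \cite{BG} noticed that the peaks persist as $Q^2$ grows and that their average follows the scaling curve (see Ref.~\cite{MEK} for a review). This holds approximately even region by region. In a recent analysis of CLAS12 data up to $Q^2\simeq10$ GeV$^2$ \cite{CLAS}, the second and third regions lie on average a few percent below the parton calculation, and the first lies 17\% below it.

Several models explain how resonances can build up scaling. Among them are the direct-channel model of Ref.~\cite{Dom}, two-dimensional QCD \cite{Ein} and confining quark models \cite{Isgur}. There duality is an asymptotic property. Local duality has also been used in the opposite direction, to obtain form factors of states treated as narrow from partonic integrals \cite{BG,BR,CM}.

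Fiore, Flachi, Jenkovszky, Lengyel and Magas \cite{FFJLM} included finite widths through nonlinear complex Regge trajectories, three of them baryonic and one exotic. Their duality ratio differs from unity by 20--40\% in the fitted range and falls strongly beyond it. A later version with spin \cite{FFJLM2} fits the data well, but its authors left an explicit realization of duality as an open problem. The off-shell dual amplitude of Refs.~\cite{Magas,JMLS} has resonances and a power law at large $x$. The agreement shown there is qualitative, and Ref.~\cite{JMLS} asks for a criterion and a proof of duality.

In the present paper we solve this problem for forward pole sums of the type introduced in Ref.~\cite{FFJLM}. There are three results.

(I) The original ansatz cannot be repaired by changing the form factors or by adding resonances to its trajectories. If it is dual at fixed $x$, its duality ratio in the resonance region diverges at least as $Q^2$.

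(II) If the thresholds of the trajectories rise with the mass, duality can be made exact. There is a unique set of positive squared form factors for which the ratio is identically one in every resonance region. The masses and widths may be prescribed at will.

(III) With finitely many resonances and a ladder of exotic trajectories, the SF equals the scaling curve up to a relative error $O(1/W)$, uniformly in $Q^2$.

We know of no earlier model with finite widths that has property (II). As in Refs.~\cite{BG,BR,CM}, the scaling curve is the input and duality is the condition that fixes the form factors. For narrow states this condition is solved at once. For overlapping ones it is an infinite linear system, which by (I) has in general no positive solution. The content of (II) and (III) is that here the solution is positive for all $Q^2$ and has the right asymptotics. The method comes from the classical theory of triangular systems with monotone kernels \cite{Kal,Hardy} (see also Ref.~\cite{FSZ}).

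Section~2 fixes the notation and Section~3 proves (I). The model is defined, and (II) is proved, in Section~4. It is applied to the three prominent resonances in Section~5. Sections~6 and 7 contain (III) and its consequences, and Section~8 the conclusions.

\section{Kinematics and the scaling curve}

Let $m$ be the proton mass, $s=W^2$, $s_{th}=(m+m_\pi)^2$ and
\begin{equation}
x=\frac{Q^2}{s-m^2+Q^2}\ .
\end{equation}
Following Ref.~\cite{FFJLM}, we measure duality on an interval $B$ of $s$ by
\begin{equation}\label{ratio}
I_B(Q^2)=\int_B F_2\,ds\ \Big/\int_B \Bj\,ds\ .
\end{equation}
The scaling curve $\Bj$ is positive and continuous for $s\ge s_{th}$. It may contain any scaling violation. At each $Q^2$ we require that
\begin{equation}\label{A}
(s-m^2)^{1/2}\,\Bj\quad\mbox{is nondecreasing in } s .
\end{equation}
In Sections~6 and 7 we also require that, for some $\beta\ge1$,
\begin{equation}\label{B}
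(s-m^2)^{-\beta}\,\Bj\quad\mbox{is nonincreasing in } s .
\end{equation}

Both conditions hold for positive sums of terms $x^a(1-x)^b$ with $a\le1/2$ and $b\ge0$. The coefficients and exponents may depend on $Q^2$. Indeed,
\begin{equation}
(s-m^2)\,\partial_s\ln[x^a(1-x)^b]=-a(1-x)+bx ,
\end{equation}
so it is enough that $\beta\ge b+|a|$ for each term. The bound on $a$ admits the $f$ Reggeon, with intercept $1/2$, and the Pomeron.

Condition (\ref{A}) follows whenever $\Bj/\sqrt x$ is nonincreasing in $x$, since $(s-m^2)^{1/2}=Q\sqrt{(1-x)/x}$. This monotonicity is preserved by Mellin convolution with a positive kernel. If the quark and gluon momentum densities have it at one scale, leading-order DGLAP evolution therefore gives (\ref{A}) at all higher scales.

\section{Complex Regge trajectories.\\ The tails of heavy resonances}

The ansatz of Ref.~\cite{FFJLM} has the form
\begin{equation}\label{old}
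F_2=\kappa\,\sigma,\qquad
\sigma(s,Q^2)=\Im\sum_i\frac{c_i(Q^2)}{J_i-\alpha_i(s)},\qquad c_i\ge0 ,
\end{equation}
with trajectories
\begin{equation}\label{traj}
\alpha(s)=\alpha_0+\alpha_1s+\alpha_2\big(\sqrt{s_{th}}-\sqrt{s_{th}-s}\big),
\qquad \alpha_1\ge0,\ \alpha_2>0 .
\end{equation}
The exotic one has $\alpha_1=0$ and its own threshold.

We allow any number of poles and arbitrary functions $c_i$. Of each trajectory we assume only that it is analytic with $\Im\alpha>0$ in the upper half-plane and continuous up to the real axis. Of the kinematic factor we assume that $\kappa$ lies between two positive multiples of $(s-m^2)^l$ for $x\ge1/3$ and large $Q^2$. In Ref.~\cite{FFJLM}, $\kappa\propto x(s-m^2)/(1+4m^2x^2/Q^2)$, so $l=1$.

Consider one term, $g=1/(J-\alpha)$, and put $z=is_{th}$. The function $\Im g$ is positive and harmonic in the upper half-plane. It is therefore not smaller than the Poisson integral of its boundary values:
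\begin{equation}\label{poisson}
\frac{s_{th}}{\pi}\int\frac{\Im g(s)\,ds}{s^2+s_{th}^2}\le\Im g(z) .
\end{equation}
Take a real $s'$ with $\Im\alpha(s')>0$. From $\Im g=\Im\alpha/|J-\alpha|^2$, the triangle inequality and $|J-\alpha(z)|\ge\Im\alpha(z)$ we get
\begin{equation}\label{harnack}
\frac{\Im g(z)}{\Im g(s')}\le
\frac{\Im\alpha(z)}{\Im\alpha(s')}
\left(1+\frac{|\alpha(s')-\alpha(z)|}{\Im\alpha(z)}\right)^2 .
\end{equation}
The right-hand side contains neither the spin $J$ nor the intercept.

Let $s'$ vary in a closed interval $B'$ on which every $\Im\alpha_i$ is positive. For finitely many trajectories the right-hand side of (\ref{harnack}) is then bounded. It is also bounded for infinitely many trajectories (\ref{traj}), daughters for instance, if their ratios $\alpha_1/\alpha_2$ are bounded. Multiplying by $c_i$ and summing, we obtain in both cases
\begin{equation}\label{tail}
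\int\frac{\sigma(s,Q^2)\,ds}{s^2+s_{th}^2}\le C\,\sigma(s',Q^2),\qquad s'\in B' ,
\end{equation}
with $C$ independent of $Q^2$ and of the form factors.

Keep on the left only the interval $Q^2\le s-m^2\le2Q^2$, that is $1/3\le x\le1/2$. Denote the mean over it by $\langle\ \rangle$ and its duality ratio by $I_{DIS}$. At large $Q^2$, Eq.~(\ref{tail}) gives
\begin{equation}
F_2(s',Q^2)\ge c\,Q^{-2l-2}\,\langle F_2\rangle ,\qquad c>0 .
\end{equation}
A scaling curve that vanishes as $(1-x)^b$ is $O(Q^{-2b})$ at bounded $s$. We have thus proved the first result.

\medskip\noindent
(I) {\it For every such pole sum and every bounded interval $B\supset B'$ above threshold,}
\begin{equation}\label{nogo}
I_B(Q^2)\ge c\,Q^{2(b-l-1)}\,\langle\Bj\rangle\,I_{DIS}(Q^2)
\end{equation}
{\it at large $Q^2$. For $l=1$, $b=3$ and a scaling $\Bj$, either $I_B$ is unbounded or $I_{DIS}$ tends to zero.}
\medskip

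A larger power $l$ only postpones the conflict. QCD evolution raises $b$ without limit \cite{Gross}, while $\langle\Bj\rangle$ falls more slowly than any power of $Q^2$.

The mechanism is simple. The poles that carry the SF at fixed $x$ have squared masses of order $Q^2$, and their tails reach down to threshold and swamp the light resonances. The argument does not cover negative residues, general $s$-dependent vertices, or the integral representation of Refs.~\cite{Magas,JMLS}. For zero-width hadronic amplitudes, the need for infinitely many trajectories was found by a different argument in Ref.~\cite{EFT}.

\section{The model}

To remove the tails we let heavy states decay into heavy channels. Choose points $s_{th}\le s_0<s_1<\dots$ tending to infinity. They define regions $B_k=[s_k,s_{k+1}]$ of length $\Delta_k$. To the region $B_n$ we attach one pole term whose threshold is $s_n$. It is either a resonance,
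\begin{equation}\label{res}
g_n(s)=\frac1{M_n^2-s+\gamma_n\sqrt{s_n-s}}\ ,\qquad
\gamma_n=\frac{M_n\Gamma_n}{\sqrt{d_n}}\ ,\qquad d_n=M_n^2-s_n ,
\end{equation}
with $0<d_n<\Delta_n$, or an exotic term,
\begin{equation}\label{exo}
g_n(s)=\frac1{\epsilon_n+\sqrt{s_n-s}}\ ,\qquad \epsilon_n^2=\Delta_n/16 .
\end{equation}

Each is a multiple of $1/(J-\alpha(s))$, with a trajectory (\ref{traj}) in which $s_n$ replaces $s_{th}$. Above threshold the real part of a resonance trajectory is linear, so all the resonances may lie on one straight line. The parameters $M_n$ and $\Gamma_n$ are the Breit-Wigner mass and width.

There are no poles on the physical sheet, because the denominators are polynomials in $\sqrt{s_n-s}$ whose zeros have negative real part. For $M_n\Gamma_n<2d_n$ the term (\ref{res}) has a pair of complex poles on the second sheet. For larger widths these become virtual states. With $y=s-s_n>0$, the line shapes $p_n=\Im g_n$ are, respectively,
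\begin{equation}\label{shapes}
p_n=\frac{\gamma_n\sqrt y}{(d_n-y)^2+\gamma_n^2y}\ ,\qquad
p_n=\frac{\sqrt y}{\epsilon_n^2+y}\ ,
\end{equation}
and they vanish for $y<0$.

We expand the crossing-odd Compton amplitude whose imaginary part is $F_2$:
\begin{equation}\label{model}
T=\sum_n c_n(Q^2)\,[g_n(s)-g_n(u)],\qquad
F_2=\sum_n c_n(Q^2)\,p_n(s),
\end{equation}
where $u=2m^2-2Q^2-s$. Put
\begin{equation}
P_{kn}=\int_{B_k}p_n\,ds,\qquad w_k(Q^2)=\int_{B_k}\Bj\,ds .
\end{equation}
Local duality, $I_{B_k}=1$ for all $k$, is the triangular system
\begin{equation}\label{system}
\sum_{n\le k}P_{kn}\,c_n(Q^2)=w_k(Q^2),\qquad k=0,1,\dots
\end{equation}
It has exactly one solution. Since the $c_n$ are squared form factors, we must show that it is positive. Some restriction on the curve is unavoidable here: $w_1\ll w_0$ would give $c_1<0$.

\medskip\noindent
(II) {\it Let $\Bj$ satisfy (\ref{A}). Let each resonance obey}
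\begin{equation}\label{cond}
\frac{M_n^2-s_n}{s_{n+1}-M_n^2}\le\sqrt{\frac{s_n-m^2}{s_{n+1}-m^2}}\ ,
\end{equation}
{\it with arbitrary $\Gamma_n>0$, and each exotic term $\Delta_n\le4(s_n-m^2)$. Then there are numbers $\rho_n<1$, independent of $Q^2$ and of the curve, such that}
\begin{equation}\label{bounds}
(1-\rho_n)\,w_n(Q^2)\le P_{nn}\,c_n(Q^2)\le w_n(Q^2).
\end{equation}
{\it In particular all $c_n$ are positive, and $I_{B_k}(Q^2)=1$ for every $k$ and $Q^2$.}
\medskip

Any increasing, unbounded sequence of masses above threshold satisfies (\ref{cond}) if each $s_n$ is placed close enough below $M_n^2$. When $\Delta_n\le s_n-m^2$, it suffices that $M_n^2$ lie in the lowest 41\% of its region.

To prove (II), introduce
\begin{equation}
E_k=\int_{B_k}\frac{ds}{\sqrt{s-m^2}}\ ,\qquad
a_{kn}=\frac{P_{kn}}{E_k}\ ,\qquad v_k=\frac{w_k}{E_k}\ .
\end{equation}
Then $v_k$ and $a_{kn}$ are weighted means over $B_k$ of $\sqrt{s-m^2}\,\Bj$ and of $h_n=\sqrt{s-m^2}\,p_n$. By (\ref{A}), $v_k$ is nondecreasing. We show below that
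\begin{equation}\label{order}
a_{nn}>a_{n+1,n}>a_{n+2,n}>\dots
\end{equation}
Granting this, set $\rho_0=0$ and $\rho_k=\max_{n<k}a_{kn}/a_{k-1,n}<1$. If $c_0,\dots,c_{k-1}$ are positive, then
\begin{equation}\label{step}
0\le\sum_{n<k}a_{kn}c_n\le\rho_k\sum_{n<k}a_{k-1,n}c_n=\rho_kv_{k-1}\le\rho_kv_k .
\end{equation}
By (\ref{system}) the first sum equals $v_k-a_{kk}c_k$, so (\ref{bounds}) follows by induction.

It remains to prove (\ref{order}). Drop the index $n$, regard $p$ and $h$ as functions of $y$, and write $D=s_n-m^2$ and $r=\sqrt{D/(D+\Delta)}$. It is enough that $h$ be strictly decreasing for $y\ge\Delta$ and that $a_{nn}>h(\Delta)$. The second condition reads
\begin{equation}\label{own}
\int_0^\Delta p\,dy>\frac{2\Delta\,p(\Delta)}{1+r}\ .
\end{equation}

For a resonance,
\begin{equation}\label{sym}
\sqrt y\,p(y)=\frac{\gamma}{(\sqrt y-d/\sqrt y)^2+\gamma^2}\ ,\qquad
h=\sqrt{1+D/y}\ \sqrt y\,p(y).
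\end{equation}
Both factors of $h$ decrease for $y\ge d$. Also, $\sqrt y\,p(y)$ is invariant under $y\to d^2/y$ and peaks at $y=d$. Hence it is at least $\sqrt\Delta\,p(\Delta)$ for $d^2/\Delta\le y\le\Delta$. Integration over this interval alone gives
\begin{equation}
\int_0^\Delta p\,dy>2(\Delta-d)\,p(\Delta).
\end{equation}
Thus (\ref{own}) holds if $d\le r(\Delta-d)$, which is (\ref{cond}). The width has dropped out.

For an exotic term, $h'$ has the sign of $D\epsilon^2-y(D-2\epsilon^2)$. This is negative for $y\ge\Delta$ and $D\ge\Delta/4$. The left side of (\ref{own}) is $(2-\frac12\arctan4)\sqrt\Delta>1.33\sqrt\Delta$. Since $r\ge1/\sqrt5$, the right side is at most $\frac{32}{17}\sqrt\Delta/(1+1/\sqrt5)<1.31\sqrt\Delta$. This completes the proof.

Several properties of the model follow directly.

{\it Analyticity.} Each $g_n$ is the Cauchy integral of $p_n$. Since $c_n>0$, the series for $T$ sums to
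\begin{equation}
T=\frac{s-u}{\pi}\int_{s_0}^\infty\frac{F_2(s',Q^2)\,ds'}{(s'-s)(s'-u)}\ .
\end{equation}
By (\ref{system}) this converges if $\int\Bj ds/s^2$ is finite and $s_{k+1}/s_k$ is bounded. Moreover, $c_n$ is a combination of $w_0,\dots,w_n$ with constant coefficients. It inherits the analyticity of the curve in $Q^2$ and its zero at the real-photon point.

{\it Counting rule.} Suppose $Q^{2b}\Bj\to{\rm const}\cdot(s-m^2)^b$ uniformly at bounded $s$. By (\ref{bounds}), every $Q^{2b}c_n$ has a positive limit, so the peaks keep a fixed prominence. The transition form factors, proportional to $\sqrt{c_n}/Q$, fall as $Q^{-b-1}$. This is the Drell-Yan-West relation \cite{DYW}, and for $b=3$ it gives the dipole falloff.

{\it Resonance fractions and spin.} The inequalities (\ref{order}) are linear in $p_n$. A region may therefore carry any positive mixture of an allowed resonance and an allowed exotic term, even one that depends on $Q^2$. This leaves a free function per resonance without affecting duality. The construction also applies separately to helicities $1/2$ and $3/2$ if each of the two curves obeys (\ref{A}). Both cross sections are then positive and exactly dual.

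\section{The three prominent resonances}

We take the masses, the widths and the threshold $s_0=s_{th}=1.14$ GeV$^2$ from Ref.~\cite{FFJLM}, and $m^2=0.88$ GeV$^2$. For $s_1,s_2,s_3$ we use the customary boundaries $1.9$, $2.5$ and $3.1$ GeV$^2$ \cite{MEK}. These do not obey the sufficient condition (\ref{cond}), so we check (\ref{own}) directly. With $k_r=\sqrt{d-\gamma^2/4}$,
\begin{equation}\label{int}
\int_0^y p\,dy'=\arg\big(d-y+i\gamma\sqrt y\big)
-\frac{\gamma}{4k_r}\ln\frac{(\sqrt y+k_r)^2+\gamma^2/4}{(\sqrt y-k_r)^2+\gamma^2/4}\ ,
\end{equation}
where the argument lies between $0$ and $\pi$. Substitution gives, in GeV units:

\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
Resonance & $M$ & $\Gamma$ & $d$ & $\gamma$ & $P_{nn}$ & $a_{nn}$ & $h_n(\Delta_n)$\\
\hline
$\Delta(1232)$ & 1.230 & 0.115 & 0.373 & 0.232 & 2.35 & 2.35 & 1.07\\
$N^*(1520)$ & 1.515 & 0.11 & 0.395 & 0.265 & 1.94 & 3.70 & 3.11\\
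$N^*(1680)$ & 1.690 & 0.12 & 0.356 & 0.340 & 1.83 & 4.22 & 3.05
\end{tabular}
\end{center}

In each row $a_{nn}>h_n(\Delta_n)$, so the conclusion of (II) holds. The overlaps are $P_{10}\simeq0.31$, $P_{20}\simeq0.11$ and $P_{21}\simeq0.59$, and the squared form factors are
\begin{align}
c_0&\simeq0.43\,w_0,\nonumber\\
c_1&\simeq0.51\,(w_1-0.13\,w_0),\\
c_2&\simeq0.55\,(w_2-0.30\,w_1-0.01\,w_0).\nonumber
\end{align}
Here $\rho_1\simeq0.25$ and $\rho_2\simeq0.42$. Each resonance thus supplies more than half of its own region at every $Q^2$, and no background is needed below $3.1$ GeV$^2$.

In this version the two $N^*$ terms start at $s_1$ and $s_2$. One may prefer to keep their $\pi N$ threshold, and the trajectories of Ref.~\cite{FFJLM} as they stand. Let $R$ be any finite sum of line shapes of the resonance type, with threshold $s_0$ and given nonnegative coefficients. Add $R$ to $F_2$ and replace $w_k$ by $w_k-r_k$ in (\ref{system}), where $r_k=\int_{B_k}R\,ds$. Duality is again exact.

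Choose $k_*$ so that $s_{k_*}$ exceeds all squared masses in $R$. By (\ref{sym}), $r_k/E_k$ is nonincreasing for $k\ge k_*$. If $k>k_*$ and the earlier coefficients are nonnegative, then
\begin{equation}
\frac{r_k}{E_k}+\sum_{n<k}a_{kn}c_n\le
\frac{r_{k-1}}{E_{k-1}}+\sum_{n<k}a_{k-1,n}c_n=v_{k-1}\le v_k ,
\end{equation}
and so $c_k\ge0$. Hence {\it all coefficients are nonnegative if and only if $c_0,\dots,c_{k_*}$ are}.

This is a finite set of linear inequalities on the form factors in $R$. They hold whenever the coefficients in $R$ are below $\theta w_0(Q^2)$, for some $\theta>0$ independent of $Q^2$. Indeed, at $R=0$ Eq.~(\ref{bounds}) bounds each $c_k$ below by a fixed multiple of $w_0$. Resonances with the physical threshold and with counting-rule form factors are therefore allowed too.

\section{Parton-hadron duality:\\ the Bjorken and Regge limits}

Suppose that $s_{k+1}/s_k\to1$ and that $\Bj$ tends locally uniformly to a function of $x$. The regions then shrink to points in $x$ as $Q^2\to\infty$, so (II) already gives scaling after any smooth averaging. This applies also to an infinite tower of resonances with no background.

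Pointwise scaling follows if, as advocated in Ref.~\cite{FFJLM}, the resonances terminate. Let all terms with $n\ge K$ be exotic, with a common length $\Delta\le s_K-m^2$. For the model of Section~5 one may take $K=3$ and $\Delta=0.6$ GeV$^2$. Below, $C$ and $c$ denote positive constants that depend only on the regions and the line shapes.

\medskip\noindent
(III) {\it Let $\Bj$ satisfy (\ref{A}) and (\ref{B}), and let all coefficients be nonnegative. Then for every $Q^2$ and all $s\ge s_K+(\beta+1)\Delta$,}
\begin{equation}\label{point}
\left|\frac{F_2}{\Bj}-1\right|\le\frac{C\beta}{\sqrt s}\ .
\end{equation}
\medskip

At fixed $x$ this is Bjorken scaling, with whatever logarithmic violations the curve contains, as long as $\beta/Q\to0$. At fixed $Q^2$ it is the Regge behaviour of the curve.

For the proof, let $R$ now stand for the sum of all terms other than those with $n\ge K$. It is a nonnegative combination of finitely many shapes (\ref{shapes}) with thresholds below $s_K$. Hence
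\begin{equation}\label{Rlog}
|\partial_sR|\le\frac{CR}{s-m^2}\ ,\qquad s\ge s_K .
\end{equation}
Put $t_k=(s_k-m^2)/\Delta$. Define $\tilde w_k=w_k-r_k$ for $k\ge K$ and $\tilde w_k=0$ for $k<K$, so that $0\le\tilde w_k\le w_k$. With $p$ the exotic shape, the system becomes
\begin{equation}\label{conv}
\sum_{n=K}^kA_{k-n}c_n=\tilde w_k,\qquad A_j=\int_{j\Delta}^{(j+1)\Delta}p(y)\,dy .
\end{equation}

We first check that $A_j^2\le A_{j-1}A_{j+1}$. For $y\ge\Delta$ one has $(\ln p)''=(y+\epsilon^2)^{-2}-\frac12y^{-2}>0$. Integrals of log-convex functions are log-convex, which settles $j\ge2$. For $j=1$ we use, in units of $\sqrt\Delta$,
\begin{equation}
A_0>1.33,\qquad A_1<2(\sqrt2-1)<0.83,\qquad
A_2>\tfrac{64}{33}(\sqrt3-\sqrt2)>0.61 .
\end{equation}

Kaluza's theorem \cite{Kal} states that for a positive log-convex sequence the series $A(z)=\sum_{j\ge0}A_jz^j$ has the reciprocal
\begin{equation}
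\frac1{A(z)}=\frac1{A_0}-\sum_{j\ge1}f_jz^j,\qquad f_j\ge0 .
\end{equation}
Comparing coefficients gives $f_j\le A_j/A_0^2$, so this converges for $|z|<1$. From $A_j\ge c/\sqrt{j+1}$ we have $A(z)\ge c/\sqrt{1-z}$ for $0<z<1$. It follows that $\sum f_j=1/A_0$ and $\sum f_j(1-z^j)=1/A(z)\le C\sqrt{1-z}$. Taking $z=e^{-1/t}$,
\begin{equation}\label{fsum}
\sum_{j\ge1}f_j\min(1,j/t)\le C/\sqrt t .
\end{equation}
The solution of (\ref{conv}) is
\begin{equation}\label{sol}
c_k=\sum_{j\ge1}f_j\,(\tilde w_k-\tilde w_{k-j}).
\end{equation}

Next we show that
\begin{equation}\label{diff}
\tilde w_k-\tilde w_{k-j}\le C\beta\,w_k\min(1,j/t_k).
\end{equation}
The left side never exceeds $w_k$. This is enough for $j>t_k/2$. It is also enough for $j>k-K$, where $j\ge t_k/t_K$. In the remaining range, (\ref{B}) gives
\begin{equation}
w_{k-j}\ge(1-j/t_k)^\beta w_k\ge(1-\beta j/t_k)\,w_k ,
\end{equation}
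and (\ref{Rlog}) gives $r_{k-j}-r_k\le Cr_kj/t_k$. Since $r_k\le w_k$, this proves (\ref{diff}). Together with (\ref{fsum}) and (\ref{sol}) it yields
\begin{equation}\label{small}
c_k\le C\beta\,w_k/\sqrt{t_k}\ ,\qquad k\ge K .
\end{equation}
Thus at high energy no single pole matters.

Finally, let $s\in B_k$ with $k\ge K$. The mean of $F_2$ over $B_k$ is $w_k/\Delta$, so
\begin{equation}
F_2(s)-\frac{w_k}\Delta=\Big[R(s)-\frac{r_k}\Delta\Big]
+\sum_{j=0}^{k-K}c_{k-j}\Big[p(s-s_{k-j})-\frac{A_j}\Delta\Big].
\end{equation}
By (\ref{Rlog}) the first bracket is at most $Cw_k/t_k$ in modulus. The bracket in the sum is at most $CA_j/(j+1)$, because $p$ is bounded and $|p'|\le Cp/y$.

The terms with $j>t_k/2$ add up to at most $Cw_k/t_k$, by (\ref{conv}). In the others $t_{k-j}\ge t_k/2$, and (\ref{A}) gives $w_{k-j}\le Cw_k$. By (\ref{small}) and the convergence of $\sum A_j/(j+1)$, they add up to at most $C\beta w_k/\sqrt{t_k}$. For $t_k\ge\beta$, conditions (\ref{A}) and (\ref{B}) give $w_k/\Delta=\Bj(s)\,[1+O(\beta/t_k)]$. This proves (\ref{point}).

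\section{Parton-hadron duality: the integrated tests}

We keep the assumptions of (III) and now let the constants depend on an upper bound for $\beta$. The function
\begin{equation}
G(s)=\int_{s_0}^s(F_2-\Bj)\,ds'
\end{equation}
vanishes at every $s_k$. Between these points,
\begin{equation}\label{G}
|G(s)|\le C\,\Bj(s)/\sqrt{s-m^2}\ .
\end{equation}
In the distant regions this follows from (\ref{point}). In the finitely many others it follows from $|G|\le w_k$. In both cases we use that $\Bj$ changes by a bounded factor within a region.

Consider first the test of Ref.~\cite{FFJLM}, in which $B=[s_0,s_{max}]$. For $s_{max}\ge s_1$, condition (\ref{B}) gives $\int_B\Bj ds\ge c\,s_{max}\Bj(s_{max})$. Therefore, uniformly in $Q^2$,
\begin{equation}
I_B(Q^2)=1\quad\mbox{if } s_{max}=s_k,\qquad
|I_B(Q^2)-1|\le C\,s_{max}^{-3/2}\quad\mbox{otherwise}.
\end{equation}
Equality for all $s_{max}$ would mean $F_2\equiv\Bj$, with no peaks at all.

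Consider next the moments with $N\ge2$, taken over $s\ge s_0$, and assume that $\int\Bj ds/s^2$ is finite. An integration by parts and (\ref{G}) give
\begin{align}
\left|\int x^{N-2}(F_2-\Bj)\,dx\right|
&=\frac N{Q^4}\left|\int x^{N+1}G\,ds\right|\nonumber\\
&\le\frac{CN}{Q^3}\int\frac{x^{N-1/2}}{\sqrt{1-x}}\,\Bj\,dx .
\end{align}
Whenever the last integral stays bounded, as it does for a scaling curve, the resonances add no $1/Q^2$ correction to the moment.

\section{Conclusions}

Whether a positive Regge-dual pole sum can realize parton-hadron duality depends on where its trajectories become complex. For finitely many trajectories that all have an imaginary part in the resonance region, inequality (\ref{nogo}) excludes duality for any form factors. With thresholds that rise with the mass, duality can hold exactly in each region and at each $Q^2$, for arbitrary widths. The same amplitude is analytic, crossing-odd and positive, and obeys the counting rule. With an exotic background it also joins the resonance region to the Bjorken and Regge limits with a uniform error bound.

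The result has definite limits. We have not derived duality from QCD, since the scaling curve is an input. We have made no fit, and the data themselves show deviations from exact duality, most clearly in the $\Delta$ region \cite{CLAS}. Such deviations can be put into the $w_k$: the proof of (II) needs only that $w_k/E_k$ be nondecreasing. The resonance fractions of Section~4, or the form factors in the term $R$ of Section~5, are then available for fitting with duality imposed as a constraint. Whether exact local duality can be kept at $t\neq0$ remains open.

\end{document}
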